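\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}\newcommand{\cE}{\mathcal E}\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}\newcommand{\cO}{\mathcal O}\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}\newcommand{\cF}{\mathcal F}\newcommand{\cL}{\mathcal L}
\newcommand{\go}{\mathfrak o}\newcommand{\gp}{\mathfrak p}
\newcommand{\OO}{\mathrm O}\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Alt}{Alt}\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Sp}{Sp}
\title{Hermitian and quaternionic modular forms\\ generated by Rankin--Cohen brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

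\section*{Introduction}

Freitag and Salvati Manni [FS1] studied three modular groups of degree two whose rings of modular forms are polynomial rings. They belong to the Eisenstein, Gauss and Hurwitz integers. For one representation, that of the Jacobian, they proved that the vector valued modular forms are generated by Rankin--Cohen brackets. Here we determine, for each of the three groups, \emph{all} irreducible representations for which this is true.

The half planes are domains of type IV of dimension $n=4,4,6$. So the representations are given by diagrams $\lambda$ for $\OO(n)$, and the case of [FS1] is $\lambda=(1)$. We admit brackets of any order in any number of scalar valued forms. They generate the module $\cM_\lambda$, $\lambda\ne\emptyset$, in the following cases and in no others (Theorems \ref{eis}, \ref{gauss}, \ref{hur}):
\[
\begin{array}{lll}
\text{Eisenstein:}&\lambda=(1^p),\ 1\le p\le4,&\lambda=(2,1^p),\ 0\le p\le2;\\
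\text{Gauss:}&\lambda=(1^p),\ 1\le p\le4;\\
\text{Hurwitz:}&\lambda=(1^p),\ 1\le p\le6,&\lambda=(2,1^p),\ 0\le p\le4.
\end{array}
\]
For these 22 modules we obtain explicit generators and the Hilbert series. The five quaternionic modules of type $(2,1^p)$ turn out to be free. The result for the exterior powers $(1^p)$, with defining relations, holds for every orthogonal modular group with $n\ge3$ whose ring is a polynomial ring. For the remaining $\lambda$ we do not give generators, but we show that $\cM_\lambda$ is the reflexive hull of an explicit module of brackets (Theorem \ref{ext}).

The closest earlier results are those of [FS1] and their Siegel counterparts [Wi], [FS3]. Several of our arguments have models in the theory of finite reflection groups. The exterior powers follow Solomon [So], and Lemma \ref{basis} imitates Gutkin's criterion [Gt]. The role of Hessians for $(2,1^p)$ corresponds to theorems of Mendes [Me] and of Reiner and Shepler [RS]. The quaternionic case $\lambda=(3)$ rests on Wallach's observation that polarizations do not generate the vector invariants of $W(D_4)$ [Wa]. In the Eisenstein case we use the geometry of the Burkhardt quartic.

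\section{The orthogonal group}

Let $V_\Z$ be a lattice of signature $(2,n)$, $n\ge3$, and $V=V_\Z\otimes\C$. Let $\cC$ be a component of $\{z\in V;\ (z,z)=0,\ (z,\bar z)>0\}$ and $\OO^+$ its stabilizer in the real orthogonal group. Let $\Gamma$ have finite index in $\OO^+\cap\OO(V_\Z)$. The spaces $z^\perp/\C z$ form a bundle $\cE$ on $\cC$ with a metric $q$. A diagram $\lambda$ whose first two columns have together at most $n$ boxes defines an irreducible representation $V_\lambda$ of $\OO(n,\C)$ on traceless tensors of rank $|\lambda|$, and hence a bundle $\cE_\lambda$. A modular form of type $\lambda$ and weight $k$ is a $\Gamma$-invariant holomorphic section of $\cE_\lambda$ which is homogeneous of degree $-k$; see [Ma]. The sum over all weights is $\cM_\lambda$. It is a module over $A=\cM_\emptyset$.

Choose rational isotropic vectors $e,e'$ with $(e,e')=1$. The points
\[z(Z)=e'+Z-\tfrac12(Z,Z)e,\qquad Z\perp e,e',\]
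of $\cC$ form a tube domain. There a modular form becomes a function with values in $V_\lambda$. The scalar automorphy factor is $j(\gamma,Z)=(\gamma z(Z),e)$.

A \emph{Rankin--Cohen operator} is an $\OO^+$-equivariant multilinear holomorphic differential operator which sends functions of weights $k_1,\dots,k_r$ to sections of $\cE_\lambda$ of weight $k$. Its values on elements of $A$ are called \emph{brackets}. They span a submodule of $\cM_\lambda$. Equivariance under the affine transformations of the tube shows that the operator has constant coefficients and that its symbol $P(T_1,\dots,T_r)\in V_\lambda$ is $\OO(n,\C)$-equivariant of degree $d=k-\sum k_i$. (So spin representations admit no such operators, and we leave them aside.) Classical invariant theory gives the following.

\begin{lemma}\label{symbol}
The symbol vanishes unless $d-|\lambda|$ is even and non-negative. The vector $P(T_1,\dots,T_r)$ is fixed by each orthogonal map which fixes all $T_i$. It is zero if the number of non-zero $T_i$ is smaller than the number of rows of $\lambda$.
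\end{lemma}

We recall the groups of [FS1]. Let $\go$ be the ring of Eisenstein, Gauss or Hurwitz integers and $\gp=(\sqrt{-3})$, $(1+\ii)$ or $(1+\ii_1)$. One takes the principal congruence group of degree two and level $\gp$. In the hermitian cases it is extended by $\tau(Z)=Z'$. In the Hurwitz case it is extended by $W(D_4)$, which acts on the off-diagonal entry by permutations and even sign changes of the coordinates.

The quadratic form on the tube is $(Z,Z)=2\det Z$. In the hermitian cases $j^2=\det M^{-1}\det(CZ+D)^2$, and in the Hurwitz case $j^2$ is the scalar automorphy factor of [FS1]. We lift the Eisenstein group to $\OO^+$ by $j=\det M\det(CZ+D)$ and $j(\tau,Z)=1$. In the other cases $\Gamma$ is the full inverse image. Then $A$ is the polynomial ring described in [FS1], with generators of weights
\[(1,1,1,1,1),\qquad(2,2,2,2,2),\qquad(2,2,2,2,2,2,6).\]
The modules of [FS1], whose elements we read as differentials, are the $\cM_{(1)}$.

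\section{Polynomial rings of modular forms}

From now on $A=\C[f_0,\dots,f_n]$, where $f_i$ has weight $k_i>0$. By Baily--Borel the $f_i$ identify $\cC/\Gamma$ with the complement in $\C^{n+1}$ of an algebraic set of dimension $\le2$. So all stabilizers are reflection groups. At a general point of a mirror $\cC_r=\cC\cap r^\perp$ there are coordinates $x=(r,z),u_1,\dots,u_n$ such that $x^2,u_1,\dots,u_n$ are coordinates on the quotient. The Jacobian $J$ of the $f_i$ has weight $n+\sum k_i$ and character $\det$. Its divisor is the sum of the mirrors (compare [Wg]).

Let $\Omega^p$ be the module spanned by the homogeneous invariant holomorphic $p$-forms on $\cC$. Let $\iota$ be contraction with the vector field $-z$, so that $\iota\,df_i=k_if_i$. We put
\[\{g_0,\dots,g_p\}=\iota(dg_0\wedge\dots\wedge dg_p).\]

\begin{theorem}\label{ext}
Assume that $A$ is a polynomial ring.

a) For $1\le p\le n$ the module $\cM_{(1^p)}$ is generated by the brackets $\{f_{i_0},\dots,f_{i_p}\}$, $i_0<\dots<i_p$. All relations follow from
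\[\sum_{\nu=0}^{p+1}(-1)^\nu k_{i_\nu}f_{i_\nu}\{f_{i_0},\dots,f_{i_{\nu-1}},f_{i_{\nu+1}},\dots,f_{i_{p+1}}\}=0,\]
and $0\to\Omega^{n+1}\to\dots\to\Omega^{p+1}\to\cM_{(1^p)}\to0$ is a minimal free resolution.

b) For arbitrary $\lambda$ let $\mathcal N_\lambda$ be generated by the projections to $\cE_\lambda$ of the tensor products of $|\lambda|$ brackets $\{f_i,f_j\}$. Then $\cM_\lambda$ is the intersection of the localizations of $\mathcal N_\lambda$ at the primes of height one.
\end{theorem}

\begin{proof}
At a general point of a mirror the invariant forms are generated by $x\,dx$ and the $du_i$. So the coefficients of an invariant form with respect to the $df_I$ have no poles, and $\Omega^p$ is free on the $df_I$. Thus $(\Omega^\bullet,\iota)$ is the Koszul complex of the regular sequence $k_if_i$. Since $\cM_{(1^p)}$ is the kernel of $\iota$ on $\Omega^p$, we get a).

In b) one inclusion is Hartogs' theorem. The other can be tested, by faithful flatness, on analytic germs at points which lie on at most one mirror. Off the mirrors it is clear. On a mirror take an orthonormal frame of $\cE$ with $\epsilon_1$ odd and $\epsilon_2,\dots,\epsilon_n$ even. The brackets generate the germs $x\epsilon_1,\epsilon_2,\dots,\epsilon_n$. All invariant tensors are built from these and from $\epsilon_1\otimes\epsilon_1=q-\sum_{i>1}\epsilon_i\otimes\epsilon_i$. The projection to $\cE_\lambda$ kills the terms which contain $q$.
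\end{proof}

\begin{lemma}\label{basis}
Let $d=\dim V_\lambda$ and let $m$ be the multiplicity of the eigenvalue $-1$ of a reflection on $V_\lambda$. If $F_1,\dots,F_d\in\cM_\lambda$ are independent at some point and their weights add up to $m(n+\sum k_i)$, then they are a basis of $\cM_\lambda$.
\end{lemma}

\begin{proof}
Along a mirror $m$ components of each form vanish. So the determinant of any $d$ forms lies in $AJ^m$. That of the $F_i$ is a non-zero constant times $J^m$. Now use Cramer's rule.
\end{proof}

\begin{lemma}\label{hat}
Every homogeneous $f\in A$ has a canonical invariant homogeneous extension $\hat f$ to the formal neighbourhood of $\cC$ in $V$.
\end{lemma}

\begin{proof}
We use harmonic extension as in [GJMS]. With $t=(z,z)$ and $u$ of degree $-k-2m$ one has
\[\Delta(t^mu)=t^m\Delta u+2m(n-2k-2m)t^{m-1}u.\]
So a function $g$ of weight $k\ge n/2$ has a unique homogeneous formal extension $\tilde g$ with $\Delta\tilde g=0$. Put $\hat f=\widetilde{fJ}/\tilde J$. Numerator and denominator change sign under the reflections. Locally both are divisible by the product of the linear equations of the mirrors, and for $\tilde J$ the quotient is a unit.
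\end{proof}

\section{Higher brackets}

The cotangent space of $\cC$ at $z$ is $V/\C z$, and the $V$-valued form $dz$ induces $q$. Hence the operators $d$ and $\iota$ on $V$-valued forms descend to the sheaves
\[\cK^j=(\Omega^1_\cC\otimes\Omega^j_\cC)/\,q\wedge\Omega^{j-1}_\cC.\]
So does the alternation $\Alt:\cK^j\to\Omega_\cC^{j+1}$. For $f$ of weight $k$ we write $\nabla f$ for $df$ as a section of $\cK^0$, and $\nabla^2f=d\nabla f$. We have $\Alt(\nabla^2f\wedge\beta)=0$, and Cartan's formula gives
\begin{equation}\label{cartan}
\iota(\nabla^2f\wedge\beta)=(k+1)\nabla f\otimes\beta-\nabla^2f\wedge\iota\beta.
\end{equation}

\begin{lemma}
For $0\le p\le n-2$ the common kernel of $\iota$ and $\Alt$ on $\cK^{p+1}$ is $\cE_{(2,1^p)}$.
\end{lemma}

\begin{proof}
Let $S$ be a tensor with $\Alt S=0$ and $\iota S=q\wedge\gamma$. Multiplication by $q$ is injective on forms of degree $<n$. Hence $\iota\gamma=0$, and locally $\gamma=\iota\gamma'$. Replacing $S$ by $S+q\wedge\gamma'$ we get $\iota S=0$. As $\Alt S=0$, the contraction of $z$ with the first factor vanishes too. So $S$ lies in
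$\cE\otimes\Lambda^{p+1}\cE=\Lambda^{p+2}\cE\oplus(q\wedge\Lambda^p\cE)\oplus\cE_{(2,1^p)}$.
\end{proof}

For $f,g$ of weights $k,l$ we therefore obtain a Rankin--Cohen operator of type $(2,1^p)$,
\[[f,g;h_1,\dots,h_p]=\iota\Bigl(\Bigl(\frac{\nabla^2f\wedge dg}{k+1}+\frac{\nabla^2g\wedge df}{l+1}\Bigr)\wedge dh_1\wedge\dots\wedge dh_p\Bigr).\]
Its weight exceeds the sum of the weights of the arguments by $p+2$. To evaluate it on the tube, expand by \eqref{cartan}, read $\nabla^2$ as the ordinary Hessian and take the traceless part. (To see this, extend $f$ constantly in the direction $e$.) For example $[f,g]$ is the traceless part of
\[df\otimes dg+dg\otimes df-\tfrac l{k+1}\,g\nabla^2f-\tfrac k{l+1}\,f\nabla^2g.\]

Let $\cT^j$ be the graded module of invariant sections of $\Omega^1_\cC\otimes\Omega^j_\cC$ and $K^j=\cT^j/q\wedge\Omega^{j-1}$. For $f\in A$ we represent $\nabla^2f$ in $\cT^1$ by the Hessian of $\hat f$.

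\begin{lemma}\label{crit}
Let $0\le p\le n-2$ and assume
\begin{equation}\label{span}
\cT^{p+1}=\Omega^1\otimes_A\Omega^{p+1}+q\wedge\Omega^p+\sum_i\nabla^2f_i\wedge\Omega^p.
\end{equation}
Then the brackets $[f,g;h_1,\dots,h_p]$ of generators of $A$ generate $\cM_{(2,1^p)}$.
\end{lemma}

\begin{proof}
By \eqref{span} a homogeneous $F\in K^{p+1}$ is $b+db'$ with $b,b'\in\Omega^1\otimes_A\Omega^\bullet$. The Lie derivative $d\iota+\iota d$ multiplies it by a number $c>0$. If $\iota F=0$, then $cF=\iota\,db$. By \eqref{cartan} the terms $\nabla f_i\otimes\iota\,d\beta$ which occur here are multiples of $\iota(\nabla^2f_i\wedge\iota\,d\beta)$. So
\[F=\sum_i\frac{\iota(\nabla^2f_i\wedge\beta_i)}{k_i+1},\qquad\Alt F=\sum_idf_i\wedge\beta_i,\qquad\beta_i\in\Omega^{p+1}.\]
If $\Alt F=0$, then $\sum df_i\otimes\beta_i$ is an $A$-linear combination of the $(df_i\otimes df_j+df_j\otimes df_i)\wedge df_I$. These give the stated brackets.
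\end{proof}

\section{Fourier coefficients}\label{fourier}

Now $\Gamma$ is one of the three groups. We expand modular forms in the functions
\[\zeta^T=\exp\bigl(2\pi\ii\operatorname{Re}\operatorname{tr}(TZ)/N\bigr),\qquad N=3,4,2,\]
where the real trace is extended $\C$-linearly. The \emph{exponents} $T$ are the semipositive hermitian matrices with entries in $\go$, or in $\gp$ in the Gauss case. The stabilizer of $e$ in $\Gamma$ is the semidirect product of the translations with a linear group $W$. This group is generated by the maps $T\mapsto UT\bar U'$, $U\equiv E\bmod\gp$, and by $\tau$ or $W(D_4)$. It acts trivially on integral hermitian matrices modulo $\gp$.

\begin{lemma}\label{poin}
Let $T$ be a positive definite exponent. The $T$-th coefficients of the forms in $\cM_\lambda$ span the space of vectors in $V_\lambda$ fixed by the stabilizer $W_T$.
\end{lemma}

\begin{proof}
We let the weight of a Poincar\'e series tend to infinity, as in [KST]. Let $v$ be fixed by $W_T$. The series $\sum_\gamma(v\zeta^T)|_k\gamma$, taken over $\Gamma$ modulo translations, converges normally for large $k$. We take $k\equiv|\lambda|\bmod2$.

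The isotropic vectors $\gamma^{-1}e=ce'+\mu+de$ lie in a lattice. We have $j=-\frac c2(Z-\mu/c,Z-\mu/c)$ if $c\ne0$, and $j=(\mu,Z)+d$ otherwise. Since $|(Z,Z)|\ge(\operatorname{Im}Z,\operatorname{Im}Z)$, we get $|j|\ge2$ on $\operatorname{Im}Z=yE$ for a large fixed $y$, unless $\gamma e=\pm e$. On this set the sum of the terms with $\gamma e\ne\pm e$ tends to zero as $k\to\infty$. So the $T$-th coefficient tends to a positive multiple of $v$.
\end{proof}

The $T$-th coefficient of a bracket is a combination of values $P(T_1,\dots,T_r)$ with exponents $T_i$ of sum $T$. Most of our negative results come from comparing Lemmas \ref{symbol} and \ref{poin}.

Recall the branching rule: $V_\lambda$ restricts from $\OO(d)$ to $\OO(d-1)$ as the sum of the $V_\mu$ with $\lambda_1\ge\mu_1\ge\lambda_2\ge\mu_2\ge\cdots$. We write $\lambda\to\mu$. The complementary $\OO(1)$ acts on $V_\mu$ by $(-1)^{|\lambda|-|\mu|}$. Call a diagram \emph{even for} $\OO(d)$ if its representation has a non-zero vector fixed by $\{\pm1\}^d$.

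\begin{lemma}\label{even}
The following diagrams are even for $\OO(d)$ whenever their number of boxes is even:
\[(a),\ d\ge2;\qquad(a,1)\ne(1,1),\ d\ge3;\qquad(a,b)\ne(1,1),\ d\ge4;\qquad(a,b,1)\ne(2,1,1),\ d=5.\]
\end{lemma}

\begin{proof}
Use $(a)\to\emptyset$, then $(a,1)\to(2)$, then $(a,b)\to(a)$ or $(a,1)$, and finally $(a,b,1)\to(a-1,b)$.
\end{proof}

In the Gauss and Hurwitz cases (with $\ii_1=\ii$ in the first) we put
\[\ell=\begin{pmatrix}2&1+\ii_1\\1-\ii_1&2\end{pmatrix},\quad w_1=E_{11},\quad w_2=E_{22},\quad w_a=\begin{pmatrix}1&u_a\\\bar u_a&1\end{pmatrix}\quad(3\le a<n),\]
where $u_3=1$ and $u_4,u_5=(1+\ii_1+\ii_2\pm\ii_3)/2$. The vectors $e_0=\ell/2$ and $e_a=w_a-e_0$ have Gram matrix $\operatorname{diag}(1,-1,\dots,-1)$. Integral matrices have integral coordinates in this basis. We call the $e_0$-coordinate the \emph{height}. The integral semipositive matrices of height one are the $e_0\pm e_a$. Two of them are congruent mod $\gp$ exactly if they have the same index $a$. In the Gauss case all exponents have even height.

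\begin{lemma}\label{Ts}
Let $T_0=\ell$. Let $T_1=\ell+2w_1$ in the Gauss case, and $T_1=\ell+w_1$, $T_2=\ell+w_1+w_2$ in the Hurwitz case. Then $W_{T_s}$ fixes $e_0,\dots,e_s$ and acts on the other $e_a$ by sign changes. A decomposition of $T_s$ into non-zero exponents has at most $s+1$ terms in the Gauss case and at most $s+2$ in the Hurwitz case.
\end{lemma}

\begin{proof}
The second assertion follows from the heights. For $s\ge1$ and semipositive $S$ the number $(T_s,S)$ is at least twice the height of $S$. Its minimum on non-zero integral $S$ is at most $3$. So the minimum is attained only in height one, and there exactly at $w_1,\dots,w_s$. Hence $W_{T_s}$ fixes $\ell$. It then permutes the $e_0\pm e_a$ and preserves their classes mod $\gp$.
\end{proof}

\section{Eisenstein numbers}

Here $A=\C[\Theta_1,\dots,\Theta_5]$. Let $U$ be the span of the $\Theta_i$. The Jacobian $J$ is the form $\phi_9$ of [DK], and the mirrors are the images of the Siegel half plane $Z=Z'$ under the full hermitian modular group. They form one $\Gamma$-orbit, since the quotient by the congruence group is $\Sp(4,\mathbb F_3)$, onto which $\Sp(4,\Z)$ maps. Let $\cC_r$ be the mirror $Z=Z'$.

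The lattice $V_\Z$ is the sum of $A_2(-1)$ and two hyperbolic planes. The mirrors belong to vectors of norm $-2/3$ in its dual. Their scalar products lie in $\pm\frac13+\Z$, so intersecting mirrors meet at the angle $\pi/3$. Hence the stabilizer of a point of $\cC_r$ is $S_2$ or $S_3$. At an $S_3$-point we use coordinates $x,y,u$, where $x,y$ are orthonormal coordinates of the root plane and $u$ is invariant. Then $p_2=x^2+y^2$, $p_3=y^3-3x^2y$ and $u$ are coordinates on the quotient. The $S_3$-locus contains the $\Sp(4,\Z)$-orbit of the diagonal. It equals this orbit, since the normal derivative of $J$ has weight $10$ and is divisible by Igusa's $\chi_{10}$.

We need the following facts about the Siegel group $\Gamma_2[3]$.

\smallskip
(i) [FS2], [Gu]. Its ring $Q$ is generated by five forms of weight $1$ and five of weight $3$, with defining relations in weights $5$ and $6$. The Hilbert series is $(1+5t^3-5t^5-t^8)/(1-t)^5$. The forms of weight one map the Satake compactification $X^*$ finitely and birationally onto the dual of the Burkhardt quartic.

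(ii) [vG], [HW]; see [BN] for the planes. The Igusa compactification $\pi:X\to X^*$ is the blow-up of the Burkhardt quartic in its 45 nodes. The exceptional divisor $R$ is the closure of the image of the orbit of the diagonal. The boundary $D=\sum D_i$ has simple normal crossings. It is the strict transform of the 40 planes cut out by the Hessian, and each node lies on eight of them. The fibres of $\pi$ on $D_i$ are the cubics of a Hesse pencil in the plane. Different $D_i$ meet only over the zero-dimensional cusps. Over each of these, four components meet along the edges of the tetrahedron formed by their planes.

\smallskip
The image of $\cC_r$ in $\C^5$ is the irreducible hypersurface $J^2=0$ of degree $18$. So restriction identifies $U$ with $Q_1$, and $\cC_r/\Gamma_2[3]$ is the normalization of this image. Let $H$ be the hyperplane class of the quartic and $L$ the class of weight one. From $K_X=3L-D=R-H$ and $D=10H-4R$ we get
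\[L=3H-R,\qquad D=4L-2H.\]
Thus $U$ is the space of partial derivatives of the quartic. By biduality the tautological bundle $\cO(-H)\subset U\otimes\cO$ is the kernel of $\Theta\mapsto d\Theta|_{\cC_r}$. So
\[\cB=(U\otimes\cO)/\cO(-H)\]
pulls back to the subsheaf of $\Omega^1_{\cC_r}$ generated by the $d\Theta_i$. At an $S_3$-point this subsheaf is generated by $y\,dy$ and the $du_i$.

\begin{lemma}\label{res}
The map $\res S=S(r;r,\dots)|_{\cC_r}$ gives an exact sequence
\[0\to\Omega^1\otimes_A\Omega^{p+1}\to\cT^{p+1}\to\bigoplus_kH^0(X\setminus D,\Lambda^p\cB(kL)).\]
The $A$-module $Q$ is generated by $\res q$ and the $\res\nabla^2\Theta_i$.
\end{lemma}

\begin{proof}
At a general point of $\cC_r$ an invariant tensor comes from the quotient if and only if the coefficients of the $dx\otimes(dx\wedge du_I)$ vanish for $x=0$. This gives the kernel. At an $S_3$-point the coefficients of the $dx\otimes(dx\wedge dy\wedge du_I)$ vanish for $x=y=0$, because $\C^2\otimes\Lambda^2\C^2$ has no $S_3$-invariants. So $\res S$ is a section of $\Lambda^p\cB$.

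The function $\res q$ is a non-zero constant. Let $\Theta\in U$ and $a\in A_3$. If $\nabla^2\Theta-aq$ has residue zero, it vanishes, since $\Omega^1\otimes\Omega^1$ begins in weight $4$. Applying $\iota$ gives $\Theta=0$. So $\res\nabla^2$ is an $\Sp(4,\mathbb F_3)$-isomorphism $U\to Q_3/A_3$. By (i), the ring $Q/UQ$ is finite-dimensional and is the quotient of $\Sym U$ by a space of quadrics. This space is non-zero and invariant. The 15-dimensional representation $\Sym^2U$ of the Burkhardt group is irreducible. Hence all quadrics occur.
\end{proof}

\begin{lemma}\label{CM}
Sections of $mL+H$ on $X\setminus D$ extend to $X$. The module $\cL=\bigoplus_mH^0(X,mL+H)$ is Cohen--Macaulay of dimension $4$, with Hilbert series $(5-t+t^3-5t^4)/(1-t)^5$.
\end{lemma}

\begin{proof}
The square of such a section is a section of $(2m+4)L-D$. By Koecher's principle it has at most a simple pole along $D$. This proves the first assertion.

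The six invariant maps $z,\nabla\hat\Theta_i:\cC\to V$ have weights $-1,2,\dots,2$, and their determinant is $J$ up to a constant. Let $\cF$ be the free module which they generate. By Cramer's rule they also generate the invariant germs of maps to $V$. The scalar product embeds $\cF$ in its dual $\cF^*$, which we regard as a module of meromorphic maps to $V$. At a general point of $\cC_r$ the module $\cF$ is generated by $xr$ and $r^\perp$, and $\cF^*$ by $r/x$ and $r^\perp$. Hence $v\mapsto x\,(r,v)|_{\cC_r}$ is injective on $\cF^*/\cF$.

At an $S_3$-point this map sends $\partial/\partial p_2$ and $\partial/\partial p_3$ to non-zero multiples of $1$ and $1/y$. So locally its image consists of all functions with at most simple poles along $R$. Off $D$ we have $R=H+3L$. We obtain an embedding $\cF^*/\cF\to\cL$ which raises degrees by $2$. Its cokernel is supported on the boundary, so it has dimension $\le2$. But $\cF^*/\cF$ is Cohen--Macaulay of dimension $4$, and $\cL$ is torsion free over $Q$. So the cokernel is zero.
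\end{proof}

\begin{lemma}\label{van}
For all $m\in\Z$ one has $H^2(X,mL)=H^1(X,mL-D)=H^1(X,mL+H)=0$.
\end{lemma}

\begin{proof}
For $m<0$ the first group vanishes by Kawamata--Viehweg. For $m\ge0$ it is $H^2$ of a subsheaf of finite colength of $\cO(3m)$ on the quartic, so it vanishes too. The second assertion follows by Serre duality.

Lemma \ref{CM} gives $H^1(X^*,\pi_*\cO(mL+H))=0$. It remains to show $R^1\pi_*\cO(H)=0$. Relative Kawamata--Viehweg vanishing gives $R^1\pi_*\cO(H-D)=0$. We resolve $\cO_D(H)$ by its restrictions to the components, the double curves and the triple points of $D$. These have no higher direct images, since $H^1(\cO(1))=0$ on a plane cubic. So $R^1\pi_*\cO_D(H)$ is supported on the zero-dimensional cusps. There it is the middle cohomology of
\[\bigoplus_{\text{faces}}H^0(\cO(1))\to\bigoplus_{\text{edges}}H^0(\cO(1))\to\bigoplus_{\text{vertices}}H^0(\cO(1)).\]
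This complex splits according to the four coordinates of the tetrahedron. Each summand is the cochain complex of a full triangle, which is exact in the middle.
\end{proof}

\begin{lemma}\label{surj}
For $p=1,2$ the map $\Lambda^pU\otimes Q_k\to H^0(X\setminus D,\Lambda^p\cB(kL))$ is surjective. Its kernel is $H^0(X,\Lambda^{p-1}\cB((k-4)L+H))$.
\end{lemma}

\begin{proof}
Since $\Lambda^p\cB$ is a subbundle of $\Lambda^{p+1}U\otimes\cO(H)$, a section $s$ extends to $X$. On a plane we have $\cB=T_{\mathbb P^2}(-1)\oplus\cO^2$. It follows that $\Lambda^pU\to H^0(\Phi,\Lambda^p\cB)$ is bijective for each cubic $\Phi$ in the plane. Hence $s|_{D_i}$ comes from a unique $\sigma_i\in\Lambda^pU\otimes H^0(D_i,kL)$.

Over a zero-dimensional cusp let $v_1,\dots,v_4\in U$ be the vertices of the tetrahedron, and let the faces $i,j$ share the edge $v_av_b$. Then $(\sigma_i-\sigma_j)\wedge v_a=(\sigma_i-\sigma_j)\wedge v_b=0$. For $p=1$ this gives $\sigma_i=\sigma_j$. For $p=2$ it gives $\sigma_i-\sigma_j\in\C\,v_a\wedge v_b$. These lines are independent and the differences form a cocycle, so again $\sigma_i=\sigma_j$. Thus the $\sigma_i$ glue on $D$. They lift to $X$ because $H^1(kL-D)=0$.

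So we may assume that $s$ vanishes on $D$. Put $m=k-4$ and twist
\[0\to\Lambda^{p-1}\cB(-H)\to\Lambda^pU\otimes\cO\to\Lambda^p\cB\to0\]
by $kL-D=mL+2H$. We need $H^1(\Lambda^{p-1}\cB(mL+H))=0$. For $p=1$ this is in Lemma \ref{van}. For $p=2$ the group lies between $U\otimes H^1(mL+H)=0$ and $H^2(mL)=0$. By the uniqueness of the $\sigma_i$, elements of the kernel vanish on $D$. So the same sequence gives the kernel.
\end{proof}

\begin{theorem}\label{eis}
In the Eisenstein case brackets generate $\cM_\lambda$ if and only if $\lambda$ is of the form $(1^p)$ or $(2,1^p)$. In the second case the brackets $[f,g;h_1,\dots,h_p]$ of the five $\Theta_i$ are generators. The Hilbert series for $\lambda=(2),(2,1),(2,1,1)$ are
\[\frac{15t^4-5t^5-t^8}{(1-t)^5},\qquad\frac{40t^6-24t^7}{(1-t)^5},\qquad\frac{45t^8-60t^9+30t^{10}-6t^{11}}{(1-t)^5}.\]
\end{theorem}

\begin{proof}
Lemmas \ref{res} and \ref{surj} give \eqref{span}. So generation follows from Lemma \ref{crit} and Theorem \ref{ext}.

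We write Hilbert series by their numerators over $(1-t)^5$. For $m\ge0$,
\[h^0(mL)-h^1(mL)=\chi(mL)=\tbinom{3m+4}4-\tbinom{3m}4-45(1^2+\dots+m^2),\]
which gives $1-15t+30t^2-t^3-15t^4$. For $m<0$ both $h^0$ and $h^1$ vanish. Moreover $h^0(\cB(mL+H))=5h^0(mL+H)-h^0(mL)+h^1(mL)$. By Lemmas \ref{CM} and \ref{surj} the modules $\bigoplus_kH^0(\Lambda^p\cB(kL))$ have numerators
\begin{gather*}
r_0=1+5t^3-5t^5-t^8,\qquad r_1=5+25t^3-5t^4-24t^5-t^7,\\
r_2=10+50t^3-24t^4-60t^5+30t^6-6t^7.
\end{gather*}
Grade tensors by weight minus rank. Then $K^j$ has numerator $\kappa_j$, where
\[\kappa_0=5t,\qquad\kappa_{p+1}=5\tbinom5{p+1}t^{p+2}+t^{p-2}\bigl(r_p-\tbinom5p\bigr).\]
The proof of Lemma \ref{crit} shows that $(K^\bullet,\iota)$ is exact in these degrees and that $\Alt$ maps the kernel of $\iota$ on $K^{p+1}$ onto $\Omega^{p+2}$. So $\cM_{(2,1^p)}$ has numerator $\kappa_{p+1}-\kappa_p+\dots\pm\kappa_0-\binom5{p+2}t^{p+2}$. Multiplication by $t^{p+2}$ gives the stated series.

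Now let $\lambda_1\ge3$ and $T=E$. Its only proper decomposition is $E_{11}+E_{22}$. So the $T$-th coefficient of a bracket is fixed by the group $\OO(2)$ of the off-diagonal plane. But $W_T$ is the dihedral group $S_3$ of this plane. The restriction of $V_\lambda$ to $\OO(2)$ contains the two-dimensional representation with weights $\pm3$, which has an $S_3$-fixed vector. By Lemma \ref{poin} the brackets do not generate.

There remains $\lambda=(2,2)$. By Lemma \ref{symbol} non-zero brackets have weight $\ge6$. Consider
\[F=\sum_{g\equiv\binom10,\ h\equiv\binom01\bmod\gp}\det(g,h)\,g^2h^2\,\zeta^{g\bar g'+h\bar h'},\qquad g,h\in\go^2,\]
with values in $\Sym^4\C^2$. Its coefficient at $E$ is a sum of nine equal non-zero terms. The polynomial coefficient is holomorphic in $g,h$, hence pluriharmonic. So $F$ transforms under the congruence group with the factor $\det M^2\det(CZ+D)^2$ of a product of two $\Theta_i$, multiplied by $(\det\otimes\Sym^4)(CZ+D)$. Since $\det M^3=1$ and $\det(CZ+D)=\det M\det(\bar CZ'+\bar D)$, this equals
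\[j(M,Z)\,\det(\bar CZ'+\bar D)^2\,\Sym^4(CZ+D).\]
This is the automorphy factor of weight $5$ on one of the two $\mathrm{SO}(4)$-constituents of $V_{(2,2)}$. They are exchanged by $\tau$. Hence $F+F|\tau$ is a non-zero element of $\cM_{(2,2)}$ of weight $5$.
\end{proof}

\section{Gauss numbers}

\begin{theorem}\label{gauss}
In the Gauss case brackets generate $\cM_\lambda$ if and only if $\lambda$ is of the form $(1^p)$.
\end{theorem}

\begin{proof}
By Theorem \ref{ext} we may assume $a=\lambda_1\ge2$. We use Lemma \ref{symbol} and Section \ref{fourier}.

If $\lambda=(a)$, the $T_0$-th coefficient of a bracket is $\OO(3)$-invariant. But $\lambda\to(2)$, which is even for $\OO(3)$.

If $\lambda$ has two rows, this coefficient is zero. But $\lambda\to(a)$ and $\lambda\to(a,1)$, and one of these is even for $\OO(3)$.

If $\lambda=(a,1,1)$, the $T_1$-th coefficient of a bracket is zero. But $\lambda\to(2,1)\to(2)$, which is even for $\OO(2)$.

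In each case Lemma \ref{poin} gives a form which is not a sum of brackets.
\end{proof}

\section{Quaternionic modular forms of degree two}

The forms of weight two in $A$ are spanned by the six theta series of [FH],
\[\vartheta_a=\sum_{g\equiv g_a\bmod\gp}\zeta^{g\bar g'},\qquad g_0=0,\quad g_a\bar g_a'=w_a\quad(1\le a\le5).\]
Their exponents are isotropic, so they are killed by the Laplacian $\Delta$ of the tube. Modulo terms of height $\ge2$ we have $\vartheta_0=1$ and $\vartheta_a=8(\zeta^{e_0+e_a}+\zeta^{e_0-e_a})$.

\begin{lemma}\label{free}
For $\lambda=(2,1^p)$, $0\le p\le4$, the module $\cM_\lambda$ has a basis consisting of brackets $[f,g;h_1,\dots,h_p]$ of the $\vartheta_a$.
\end{lemma}

\begin{proof}
These brackets have weight $3(p+2)$, and $J$ has weight $24$. The pairs $(d,m)$ of Lemma \ref{basis} are
\[(20,5),\quad(64,24),\quad(90,45),\quad(64,40),\quad(20,15).\]
In each case $3(p+2)d=24m$. So it is enough to show that the brackets span $V_\lambda$ at one point.

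Write $\zeta^{e_a}=\exp x_a$, so that $q$ is proportional to $dx_0^2-\sum dx_a^2$. Translate $x_0$ towards $-\infty$ and rescale the $\vartheta_a$ by constants. They converge to $1$ and to $y_a=\exp(x_0)\cosh x_a$. Spanning is an open condition, so we may work with these limits.

Take a point where $\tau_a=\tanh x_a$ is finite and non-zero. The $dy_a$ span the hyperplane $Y$ with basis $\xi_a=dx_0+\tau_adx_a$, and
\[\nabla^2y_a=y_a\bigl(\xi_a^2+(1-\tau_a^2)\,dx_a^2\bigr).\]
So the span of $\Sym^2Y$, $q$ and the $\nabla^2y_a$ contains the $dx_a^2$, then $dx_0^2$, and then the $\xi_a\,dx_0$. It is the space $\Sigma$ of all symmetric tensors. We have $[1,y_a;y_I]=-\frac23\nabla^2y_a\wedge dy_I$. Modulo these, $[y_a,y_b;y_I]$ is $(dy_a\otimes dy_b+dy_b\otimes dy_a)\wedge dy_I$. So the brackets span the traceless part of $\Sigma\wedge\Lambda^pY$. The identity $(\xi\otimes\xi)\wedge\eta=-(\xi\otimes\eta+\eta\otimes\xi)\wedge\xi$ shows $\Sigma\wedge dx_0\subset\Sigma\wedge Y$. Hence $\Sigma\wedge\Lambda^pY$ is the whole kernel of $\Alt$.
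\end{proof}

The diagram $(3)$ needs a separate argument.

\begin{lemma}\label{order}
The brackets of type $(3)$ and weight $9$ are spanned by those whose symbol has degree three.
\end{lemma}

\begin{proof}
We discard constant arguments. For any other degree, Lemma \ref{symbol} leaves one or two arguments, of weight two. With one argument the operator contains a factor $\Delta$ and gives zero.

Let $\mathcal D$ be a bilinear operator of order five. We show that it kills pairs of harmonic functions; this is an instance of the phenomenon found in [FF]. For real isotropic $u$ the function $g_u=(z(Z),u)^{-2}$ is harmonic, and $g_e=1$. The operator $\mathcal D(1,\cdot)$ contains a factor $\Delta$, so $\mathcal D(g_e,g_u)=0$. By equivariance $\mathcal D(g_{u'},g_u)=0$ for all $u,u'$.

The jets of the $g_u$ at a point span all harmonic jets. Indeed, the $g_u$ include the real translates of $(Z,Z)^{-2}$. An operator $P(\partial)$ which kills them at one point kills $(Z,Z)^{-2}$ identically. For $P$ harmonic of degree $d$, the function $P(\partial)(Z,Z)^{-2}$ is a non-zero multiple of $P(Z)(Z,Z)^{-2-d}$. So an operator which kills $(Z,Z)^{-2}$ is divisible by $\Delta$.
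\end{proof}

\begin{lemma}\label{three}
There is a form of type $(3)$ and weight $9$ which is not a sum of brackets.
\end{lemma}

\begin{proof}
Let $x,w\in\C^4$ denote off-diagonal matrices. The group $\mathrm{SL}_2$ acts on the pair $(x,w)$, and so on the ring of $W(D_4)$-invariant power series in $x,w$. Let $I$ be the set of series without constant term whose part of degree six has no $\mathrm{SL}_2$-invariant component. There are no invariants of odd degree. Those of degree two form the representation $\Sym^2$. Those of degree four are spanned by products of two quadratic ones and by the polarizations of $\sum x_i^4$ and $x_1x_2x_3x_4$; they involve only $\Sym^4$ and $\Sym^0$. Hence $I$ is an ideal. It contains $(x,x)$, $(x,w)$, $(w,w)$ and the image of $\partial_w=\sum w_i\,\partial/\partial x_i$. It does not contain
\[\psi=\sum_ix_i^3\prod_{j\ne i}w_j,\]
because $x_1^3\cdot w_2w_3w_4$ is the product of a highest and a lowest vector in $\Sym^3\otimes\Sym^3$, and the four terms have different degrees in the pairs $(x_i,w_i)$.

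Fix a diagonal point $Z_0$. We view $F\in\cM_{(3)}$ as a harmonic cubic in $w$ and attach to it the series $F(Z_0+x)(w)$. For a bracket with symbol of degree three this is, modulo $(w,w)$, a sum of products with a factor $\partial_w^jf$, $j\ge1$. So it lies in $I$. By Lemma \ref{order} it suffices to find a form of weight $9$ whose series does not.

As $Z_0\to\ii\infty$, the leading terms of $\vartheta_3,\vartheta_4,\vartheta_5$ are proportional to $\sum_u\exp(2\pi\ii\operatorname{Re}(xu))$, where $u$ runs through one of the three classes of units mod $\gp$. Modulo $(x,x)^2$ their quartic terms span $x_1x_2x_3x_4$ and $\sum x_i^4$. So for suitable $Z_0$ there are $\vartheta,\vartheta'\in A_2$ whose quartic Taylor terms are these two polynomials modulo $(x,x)^2$.

For $w\in V$ let $\partial_w=w\cdot\partial/\partial z$ and $\delta=z\cdot\partial/\partial w$. With the extensions of Lemma \ref{hat} put
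\[S=(\nabla\partial_w^3\hat\vartheta,\nabla\hat\vartheta'),\qquad F=S+\tfrac1{10}\partial_w\delta S+\tfrac1{180}\partial_w^2\delta^2S+\tfrac1{4320}\partial_w^3\delta^3S.\]
Both are invariant, of degree $-9$ in $z$ and $3$ in $w$. From $[\delta,\partial_w]=\deg_z-\deg_w$ we get $\delta F=0$. So $F$ defines a cubic form on $\cE$. Its harmonic part is an element of $\cM_{(3)}$ of weight $9$.

Its series is obtained, modulo $(w,w)$, by evaluating $F$ at the point $z_0+x-\frac12(x,x)e$ and the vector $w-(x,w)e$, where $z_0=z(Z_0)$. Modulo $I$ this is $S(z_0+x,w)$. In $S$, the derivatives orthogonal to $\C^4$ give terms with a factor $\partial_w^3\phi$, $\phi$ invariant, which lie in $I$. The other terms of degree six are $(\nabla_x\partial_w^3\phi_a,\nabla_x\phi'_b)$ with $a+b=8$, where $\phi_a,\phi'_b$ are the Taylor terms of $\hat\vartheta(z_0+x)$ and $\hat\vartheta'(z_0+x)$. They lie in $I$ if $\phi_a$ or $\phi'_b$ is replaced by a power of $(x,x)$. Modulo $(x,x)^2$ the terms $\phi_4,\phi_4'$ are the two chosen quartics. What remains is a non-zero multiple of $\psi$.
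\end{proof}

\begin{theorem}\label{hur}
In the Hurwitz case brackets generate $\cM_\lambda$ if and only if $\lambda$ is of the form $(1^p)$ or $(2,1^p)$. For $p=0,\dots,4$ the module $\cM_{(2,1^p)}$ is free of rank $20,64,90,64,20$, on brackets of the six theta series of weight $6,9,12,15,18$ respectively.
\end{theorem}

\begin{proof}
After Theorem \ref{ext} and Lemmas \ref{free}, \ref{three} we may assume that $\lambda$ contains $(4)$, $(3,1)$ or $(2,2)$. We again compare Lemmas \ref{symbol} and \ref{poin}, using Lemmas \ref{even} and \ref{Ts}.

The proper decompositions of $T_0$ are the $(e_0+e_a)+(e_0-e_a)$. So the $T_0$-th coefficient of a bracket lies in the sum of the fixed spaces of five subgroups $\OO(4)\subset\OO(5)$. If $\lambda$ has one row, then $\lambda\to(4)$. In this constituent the sum has dimension $\le5$, while the fixed space of $\{\pm1\}^5$ has dimension $10$. If $\lambda=(a,b)$, $b\ge1$, one of the constituents $(a,b)$, $(a-1,b)$ is even for $\OO(5)$, and it has no $\OO(4)$-fixed vector.

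If $\lambda$ has $s+3$ rows, $0\le s\le2$, the $T_s$-th coefficient of a bracket is zero. So we only need a constituent which is even for $\OO(5-s)$. It is given by
\begin{align*}
(a,b,c)&\to(a,b)\ \text{or}\ (a,b,1),\\
(a,b,1,1)&\to(a,2,1)\to(2,2)&&(b\ge2),\\
(a,1,1,1)&\to(a,1,1)\to(3,1)&&(a\ge3),\\
(a,1^4)&\to(a,1^3)\to(a,1,1)\to(3,1)&&(a\ge3).
\end{align*}
This exhausts the diagrams for $\OO(6)$.
\end{proof}

\end{document}
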